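\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R} \def\W{\mathbb W} \def\PP{\mathscr P}
\def\d{{\rm d}} \def\e{{\rm e}} \def\Ent{{\rm Ent}}
\def\dv{\operatorname{div}} \def\tr{\operatorname{tr}}
\def\osc{\operatorname*{osc}} \def\cost{\operatorname{cost}}
\def\vv{\varepsilon} \def\pp{\partial} \def\nn{\nabla}
\def\<{\langle} \def\>{\rangle}
\allowdisplaybreaks

\title{\bf Entropy-Cost Inequalities for SDEs with Density Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Nemytskii-type SDEs on $\R^d$ in which the noise, as well as the drift, depends on the value of the distribution density at the position of the particle. For a class of uniformly parabolic nonlinearities we prove the entropy-cost inequality $\Ent(P_t^*\mu|P_t^*\nu)\le \frac ct\W_2(\mu,\nu)^2$ in every dimension and for all initial distributions. The coefficients need not be small or decay at $t=0$. We also obtain a Renyi entropy estimate and, for confining drifts, exponential ergodicity in entropy. A step of independent interest is that the nonlinear flow is Lipschitz in $\W_2$, even when McCann's convexity condition fails.
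\end{abstract}

\noindent Keywords: Density dependent noise, entropy-cost inequality, Renyi entropy, Wasserstein distance, nonlinear diffusion equation.

\section{Introduction}

Write $\PP$ for the space of probability measures on $\R^d$, $\mathscr L_\xi$ for the law of a random variable $\xi$, and $\ell_\xi$ for its Lebesgue density. Given $T\in(0,\infty)$, we study the SDE
\begin{equation}\label{E0}
\d X_t=b_t\big(X_t,\ell_{X_t}(X_t)\big)\d t+\sqrt{\frac{2\beta(\ell_{X_t}(X_t))}{\ell_{X_t}(X_t)}}\ \sigma_t(X_t)\,\d W_t,\qquad t\in[0,T].
\end{equation}
Here $W_t$ is a $d$-dimensional Brownian motion, the maps
$$b:[0,T]\times\R^d\times[0,\infty)\to\R^d,\qquad \sigma:[0,T]\times\R^d\to\R^{d\times d}$$
are measurable, $\beta:[0,\infty)\to[0,\infty)$ is increasing, and $\beta(r)/r:=\beta'(0)$ at $r=0$. The time-marginal densities solve a quasilinear Fokker-Planck equation, which is $\pp_t\rho=\Delta\beta(\rho)$ when $b=0$ and $\sigma=I$. So \eqref{E0} describes a particle whose diffusivity is determined by the local concentration. See \cite{BR1,BR2,BLR} for existence and uniqueness results.

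We are concerned with how the law $P_t^*\mu$ of $X_t$ depends on the initial law $\mu$. For $\mu,\nu\in\PP$, let $\mathscr C(\mu,\nu)$ be the set of their couplings, and put
$$\W_2(\mu,\nu)^2:=\inf_{\pi\in\mathscr C(\mu,\nu)}\int|x-y|^2\d\pi,\qquad
\W_{c,\e}(\mu,\nu):=\inf_{\pi\in\mathscr C(\mu,\nu)}\log\int\e^{c|x-y|^2}\d\pi .$$
The relative entropy and the Renyi entropy of order $\alpha>0$ are
$$\Ent(\mu|\nu):=\int\log\frac{\d\mu}{\d\nu}\,\d\mu,\qquad \Ent_\alpha(\mu|\nu):=\frac1\alpha\log\int\Big(\frac{\d\mu}{\d\nu}\Big)^\alpha\d\mu,$$
both being infinite unless $\mu\ll\nu$. The basic regularity estimate for elliptic diffusions is the entropy-cost (or log-Harnack) inequality
\begin{equation}\label{EC}
\Ent(P_t^*\mu|P_t^*\nu)\le\frac ct\,\W_2(\mu,\nu)^2 .
\end{equation}
Brownian motion shows that the order $1/t$ cannot be improved.

For McKean-Vlasov SDEs, \eqref{EC} is known when the noise depends on the distribution in a $\W_2$-Lipschitz way \cite{RW}, and for certain singular interaction kernels in the drift \cite{HRW1}. Pointwise dependence on the density was taken up by Wang, Wen and Yang \cite{WWY}, for the drift only. They obtain \eqref{EC} when $d=1$, the initial densities have extra local integrability, and the density dependence vanishes at $t=0$ like $t^\tau$ with $\tau>\frac12$. Huang, Ren and Wang \cite{HRW2} treat additive noise in any dimension, for drifts that vanish like $t^\kappa$ with $\kappa>d-\frac12$. We know of no estimate of type \eqref{EC} for density dependent noise, where Girsanov's theorem no longer compares two solutions.

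Even the stability of $P_t^*$ in $\W_2$ is an issue here. The flow of $\pp_t\rho=\Delta\beta(\rho)$ is a $\W_2$-contraction under McCann's condition \cite{M,O}
\begin{equation}\label{MC}
(d-1)\beta(r)\le d\,r\beta'(r),\qquad r>0,
\end{equation}
and Bolley and Carrillo \cite{BC} showed, for the Neumann problem on a ball, that this condition is necessary for contraction.

In this paper we prove, under assumption {\bf(A)} below, that \eqref{EC} and
$$\W_2(P_t^*\mu,P_t^*\nu)\le c\,\W_2(\mu,\nu),\qquad \Ent_\alpha(P_t^*\mu|P_t^*\nu)\le\frac1\alpha\W_{c/t,\e}(\mu,\nu)$$
hold for some $c,\alpha>0$, all $d\ge1$, all $t\in(0,T]$ and all $\mu,\nu\in\PP$. Assumption {\bf(A)} contains neither \eqref{MC} nor any smallness or time decay. For instance, it holds for
$$\beta(r)=r+N(1-\e^{-r}),\qquad b_t(x,r)=\frac{b^0_t(x)}{1+r},\qquad\sigma=I,$$
with any $N>0$ and any bounded measurable $b^0$. This $\beta$ violates \eqref{MC} when $d\ge2$ and $N$ is large. Our results do not contain those of \cite{WWY}, whose drifts may be unbounded and may also depend nonlocally on the density.

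The proofs work with the linearized equation. Its diffusion coefficient $\beta'(\rho)$ has no modulus of continuity that is uniform in the initial law. Two observations replace the missing regularity.
\begin{itemize}
\item There is a concave function $m(r)$, comparable with $r$, for which the energy $\int m(\rho)|\nn\phi|^2$ of the dual solution $\phi$ is almost monotone. The energy identity comes from the Eulerian calculus of Otto and Westdickenberg \cite{OW}, in the form given for concave mobilities by Carrillo, Lisini, Savar\'e and Slep\v cev \cite{CLSS}. They fix the mobility and derive a condition on $\beta$, whereas we fix $\beta$ and construct the mobility.
\item Harnack's inequality forces $\beta'(\rho)$ to satisfy a Dini condition in every backward paraboloid, uniformly over all solutions. We turn this into a bounded exponential weight of Davies' type \cite{D}. The use of bounds in approach regions is inspired by \cite{CWW,F}.
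\end{itemize}

\begin{defn}
A weak solution of \eqref{E0} is called \emph{admissible} if $\ell_{X_t}$ exists for $t>0$ and $(t,x)\mapsto\ell_{X_t}(x)$ is bounded on $[s,T]\times\R^d$ for each $s>0$. When the admissible solution with $\mathscr L_{X_0}=\mu$ exists and is unique in law, we set
$$P_t^*\mu:=\mathscr L_{X_t},\qquad P_tf(\mu):=\int f\,\d P_t^*\mu .$$
\end{defn}

Section 2 treats well-posedness and stability in $\W_2$. Sections 3 and 4 contain the two entropy estimates, and Section 5 applies them to ergodicity. Sections 3 and 4 rest on a smoothing estimate which is proved in Section 6, using only Section 2.

\section{Well-posedness and Wasserstein stability}

Let $A_t:=\sigma_t\sigma_t^*$.

\begin{enumerate}
\item[{\bf(A)}] \emph{We have $\beta\in C^2([0,\infty))$ and $\beta(0)=0$. There are a constant $K\ge1$ and a non-increasing integrable function $\omega:[0,\infty)\to[0,\infty)$ such that, for all $s,t\in[0,T]$, $x,y\in\R^d$ and $r,r'\ge0$,}
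\begin{gather}
K^{-1}\le\beta'(r)\le K,\qquad|\beta''(r)|\le\omega(r),\label{A1}\\
K^{-1}I\le A_t(x)\le KI,\qquad\|A_t(x)-A_s(y)\|\le K(|t-s|+|x-y|),\label{A2}\\
|b_t(x,r)|\le K,\qquad|rb_t(x,r)-r'b_t(x,r')|\le K|r-r'|.\label{A3}
\end{gather}
\end{enumerate}

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d,K,\omega,T$ and may change from line to line. Integrals without a specified measure are over $\R^d$ with respect to $\d x$.

\begin{thm}\label{T1} Assume {\bf(A)}.
\begin{enumerate}
\item[$(1)$] For every $\mu\in\PP$, the SDE \eqref{E0} has an admissible weak solution with initial law $\mu$, and it is unique in law.
\item[$(2)$] There is a constant $C$ such that
$$\W_2(P_t^*\mu,P_t^*\nu)\le C\,\W_2(\mu,\nu),\qquad t\in[0,T],\ \mu,\nu\in\PP.$$
\end{enumerate}
\end{thm}

Part (1) follows by a duality argument in the spirit of \cite{P}, and is included to define $P_t^*$ on all of $\PP$. The main assertion is (2).

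The Fokker-Planck equation of \eqref{E0} is
\begin{equation}\label{FP}
\pp_t\rho=\dv\big(A\nn\beta(\rho)-F(\rho)\big),\qquad F_t(x,r):=rb_t(x,r)-\beta(r)\dv A_t(x).
\end{equation}
Note that $F$ vanishes at $r=0$ and is $C$-Lipschitz in $r$. We approximate the coefficients as follows. Let $\beta_n(0)=0$, and let $\beta_n'(r)$ be a smooth average of $\beta'$ over $[r,r+\frac1n]$. Let $A_n$ be a mollification of $A$ in $(t,x)$. Let $\mathbf b_n$ be a mollification in $(t,x,r)$ of $rb_t(x,r)$, extended oddly to $r<0$, with a kernel that is even in $r$. (The coefficients are extended constantly outside $[0,T]$.) Put $F_n:=\mathbf b_n-\beta_n\dv A_n$. Then \eqref{A1} and \eqref{A2} persist, $F_n(0)=0$ and $|\pp_rF_n|\le C$. Moreover, $F_n\to F$ for a.e.\ $(t,x)$, locally uniformly in $r$.

A \emph{regular solution} is a function $\rho\in C_b^\infty([0,T]\times\R^d)$ with $\inf\rho>0$ which solves \eqref{FP} with coefficients $(\beta_n,A_n,F_n)$ for some $n$. We usually omit $n$; no constant will depend on $n$ or $\rho$. By the classical theory \cite[Chapter V]{LSU}, each $\rho_0\in C_b^\infty(\R^d)$ with $\inf\rho_0>0$ generates a unique regular solution, which depends differentiably on $\rho_0$.

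Given a regular solution, set $a:=\beta'(\rho)$ and $\hat b:=\pp_rF(\rho)$. For $t\in(0,T]$ and $f\in C_0^\infty(\R^d)$, let $\phi$ be the bounded solution of the dual equation
\begin{equation}\label{DU}
\pp_s\phi+a\dv(A\nn\phi)+\<\hat b,\nn\phi\>=0\ \text{ on }[0,t]\times\R^d,\qquad\phi_t=f.
\end{equation}
This function and its derivatives decay exponentially in $x$, which justifies the integrations by parts below. We have $\phi_0(y)=\int q(y,x)f(x)\d x$, where $q$ is the transition density from time $0$ to time $t$ of the diffusion associated with \eqref{DU}. Since this diffusion has bounded coefficients, there is a constant $\kappa_0>0$ such that
\begin{equation}\label{GM}
\int q(y,x)\,\e^{\kappa_0|x-y|^2/t}\d x\le C .
\end{equation}
If $\rho^\theta$ are regular solutions whose initial values are $C^1$ in a parameter $\theta$, then $w=\pp_\theta\rho^\theta$ solves $\pp_sw=\dv(A\nn(aw)-\hat bw)$. This equation is adjoint to \eqref{DU}, so
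\begin{equation}\label{LIN}
\pp_\theta\rho_t^\theta(x)=\int q^\theta(y,x)\,\pp_\theta\rho_0^\theta(y)\,\d y .
\end{equation}

We use three classical facts. Let $g_t(x):=(4\pi t)^{-d/2}\e^{-|x|^2/4t}$. A regular solution solves the linear equation $\pp_s\rho=\dv(aA\nn\rho-\tilde b\rho)$, where $\tilde b:=F(\rho)/\rho$ satisfies $|\tilde b|\le C$.
\begin{enumerate}
\item[(F1)] (Aronson \cite{A}.) There is a constant $k=k(d,K,T)\ge1$ such that
\begin{equation}\label{AR}
k^{-1}g_{t/k}*\rho_0\le\rho_t\le k\,g_{kt}*\rho_0,\qquad t\in(0,T].
\end{equation}
\item[(F2)] (Aronson and Serrin \cite{AS}.) Bounded solutions of this linear equation satisfy uniform interior H\"older estimates. Moreover, let $N\ge1$ and $0<r^2\le t\le T$. If $v\ge0$ solves $\pp_sv=\dv(aA\nn v-\tilde bv-h)$ in $[t-r^2,t]\times B(z,Nr)$, then
$$\sup_{[t-\frac{r^2}4,\,t-\frac{r^2}{16}]\times B(z,\frac{Nr}2)}v\le C_N\Big(\inf_{[t-\frac{r^2}{64},\,t]\times B(z,\frac{Nr}8)}v+r\|h\|_\infty\Big).$$
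\item[(F3)] (Krylov and Safonov \cite{KS}; see \cite[Chapter VII]{L}.) Consider \eqref{DU} with any smooth $a\in[K^{-1},K]$ and $|\hat b|\le C$. Then $|\phi|\le\|f\|_\infty$. The functions $\phi_s$, $s\le t/2$, have a modulus of continuity depending only on $d,K,T,t,\|f\|_\infty$. Also
$$\phi_0(y)^2\le Ct^{-1-\frac d2}\int_0^t\!\int_{B(y,\sqrt t)}\phi_s(x)^2\,\d x\,\d s .$$
If $t=1$ and $f\ge0$, then $\phi_0(y)\ge c_R\,\phi_{1/2}(0)$ for $|y|\le R$, with $c_R>0$.
\end{enumerate}

We now construct the weight. For functions $m,G$ of $r>0$, a symmetric matrix $S$ with Hilbert-Schmidt norm $|S|$, and $\xi,\eta\in\R^d$, define
\begin{align*}
Q_{m,G}:={}&-\beta'r^2m''|\eta|^2|\xi|^2+2G|S|^2+2(\beta'm-G)(\tr S)^2\\
&+2r(G'-\beta'm')\big\<S\xi-(\tr S)\xi,\eta\big\>.
\end{align*}
This expression is linear in $(m,G)$. In the choice $G'=\beta'm'$ of \cite{CLSS} the last term vanishes. We keep this term and pay for it with the concavity of $m$.

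\begin{lem}\label{L1}
For every $\vv\in[0,\frac12]$ there are a smooth increasing concave function $m$ and a continuous, piecewise $C^1$ function $G$ on $(0,\infty)$ such that
\begin{gather*}
r^{1-\vv}\le m\le Cr^{1-\vv},\qquad rm'+r^2|m''|+|G|+r|G'|\le Cm,\qquad-r^2m''\ge c\vv m,\\
Q_{m,G}\ge c\,m\big(|S|^2+\vv|\eta|^2|\xi|^2\big).
\end{gather*}
The constants do not depend on $\vv$.
\end{lem}

\begin{proof}
Put $\lambda:=1/K$. Since $(\tr S)^2\le d|S|^2$,
\begin{equation}\label{BO}
2\gamma|S|^2+2(\beta'-\gamma)(\tr S)^2\ge\lambda|S|^2\qquad\text{whenever }\lambda\le\gamma\le\beta'+\frac\lambda{2d}.
\end{equation}

(a) Let $m_0:=r^{1-\vv}$ and $G_0:=\int_0^r\beta'm_0'$. Then
$$\gamma_0(r):=\frac{G_0(r)}{m_0(r)}=(1-\vv)\int_0^1\beta'(ru)u^{-\vv}\d u\in[\lambda,K].$$
The difference $|\gamma_0(r)-\beta'(r)|$ is at most $\int_0^1u^{-1/2}(\int_{ru}^r\omega)\,\d u$, which tends to $0$ as $r\to0$ and as $r\to\infty$. So it is at most $\lambda/(2d)$ outside an interval $[R^{-1},R]$ independent of $\vv$. By \eqref{BO},
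\begin{equation}\label{Q0}
Q_{m_0,G_0}\ge m_0\Big(\frac{\lambda\vv}2|\eta|^2|\xi|^2+\lambda|S|^2-2dK\,1_{[R^{-1},R]}(r)|S|^2\Big).
\end{equation}

(b) We build a second pair to compensate for the negative term. Choose $r_1>0$ with $\int_0^{r_1}\omega\le\lambda/(2d)$, and put
$$\vartheta_0:=(16dK^4)^{-1},\qquad r_0:=r_1\e^{-K/\vartheta_0}.$$
Let $\vartheta$ be smooth and non-increasing, equal to $1$ on $(0,r_0/2]$ and to $\vartheta_0$ on $[r_0,\infty)$. Define $m_1$ by $rm_1'=\vartheta m_1$ and $m_1(r)=r$ near $0$. Then
$$-r^2m_1''=\big(\vartheta(1-\vartheta)-r\vartheta'\big)m_1\ge0,\qquad m_1\le C\min\{r,\sqrt r\}\le Cm_0 .$$
Let $G_1:=\gamma m_1$, where
$$\gamma(r):=\begin{cases}m_1(r)^{-1}\int_0^r\beta'm_1',&r\le r_0,\\[2pt]
\max\{\lambda,\ \gamma(r_0)-\vartheta_0\log(r/r_0)\},&r\ge r_0.\end{cases}$$
On $(0,r_1]$ we have $\lambda\le\gamma\le\max_{[0,r_1]}\beta'$, and on $[r_1,\infty)$ we have $\gamma=\lambda$. Hence \eqref{BO} applies for all $r$.

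For $r<r_0$ the last term of $Q_{m_1,G_1}$ vanishes. For $r>r_0$,
$$r|G_1'-\beta'm_1'|=|r\gamma'+\vartheta_0(\gamma-\beta')|\,m_1\le2K\vartheta_0m_1 .$$
As $|S\xi-(\tr S)\xi|\le\sqrt d\,|S||\xi|$, the last term is then at least
$$-m_1\Big(\frac\lambda2|S|^2+8dK^3\vartheta_0^2|\eta|^2|\xi|^2\Big).$$
The first term is at least $\frac12\lambda\vartheta_0m_1|\eta|^2|\xi|^2$, and $\frac12\lambda\vartheta_0=8dK^3\vartheta_0^2$. Thus $Q_{m_1,G_1}\ge\frac\lambda2m_1|S|^2$ in both cases.

(c) Choose $N$, independent of $\vv$, such that $N\lambda m_1\ge4dKm_0$ on $[R^{-1},R]$. By \eqref{Q0} and (b), the pair $(m,G):=(m_0+Nm_1,\,G_0+NG_1)$ has the required properties.
\end{proof}

For a regular solution $\rho$ and the solution $\phi$ of \eqref{DU}, write
$$\xi:=A^{1/2}\nn\phi,\qquad S:=A^{1/2}(\nn^2\phi)A^{1/2},\qquad\eta:=A^{1/2}\nn\log\rho .$$

\begin{lem}\label{L2}
Let $\vv\in[0,\frac12]$ and let $m$ be as in Lemma \ref{L1}. Let $\chi\in C_b^\infty([0,t]\times\R^d)$ satisfy $\nn^2\chi\ge-\kappa I$ with $\kappa\ge0$. Let $\psi$ be bounded, and Lipschitz on $[0,t']\times\R^d$ for each $t'<t$. Put
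$$M:=m(\rho)\e^{\chi+\psi},\qquad\mathcal R:=1+\kappa+|\nn\chi|^2+|\nn\psi|^2+|\eta|(1+|\nn\psi|).$$
There are constants $c_0,C_0>0$, independent of $\vv$, such that for a.e.\ $s\in[0,t]$,
\begin{equation}\label{E1}
\frac{\d}{\d s}\int M|\xi|^2\ge\int M\Big\{c_0|S|^2+\big(c_0\vv|\eta|^2+\pp_s(\chi+\psi)-C_0\mathcal R\big)|\xi|^2\Big\}.
\end{equation}
The same inequality holds with $m\equiv1$, $\chi=0$ and $\eta$ replaced by $0$. In that case $a\in[K^{-1},K]$ and $|\hat b|\le C$ may be arbitrary smooth coefficients.
\end{lem}

\begin{proof}
Let $\Theta:=\chi+\psi$ and $H(r):=\int_0^r\beta'm'$, so that $0\le H\le Km$. We write $m,m',m'',G,G',H$ for these functions evaluated at $\rho$.

(a) Let $h\ge0$ be smooth and rapidly decaying. By \eqref{FP},
$$\int\e^\Theta h\,\pp_sm(\rho)=-\int\big\<aA\nn\rho-F(\rho),\nn(m'\e^\Theta h)\big\>.$$
When the right side is expanded, the term containing both $\nn\rho$ and $\nn\chi$ is
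$$-\int\e^\Theta h\<A\nn H(\rho),\nn\chi\>=\int H\dv(\e^\Theta hA\nn\chi)\ge-C\int M\big(\mathcal Rh+|\nn\chi||\nn h|\big).$$
Here we used $H,h\ge0$ and $\dv(A\nn\chi)\ge-C(\kappa+|\nn\chi|)$. The terms containing $\nn\psi$ or $F$ are estimated directly, using $|F(\rho)|\le C\rho$ and Lemma \ref{L1}. This gives
\begin{equation}\label{H}
\begin{split}
\int\e^\Theta h\,\pp_sm(\rho)\ge{}&-\int\e^\Theta a\Big(\rho^2m''|\eta|^2h+\rho m'\<\eta,A^{1/2}\nn h\>\Big)\\
&-C\int M\big(\mathcal Rh+(1+|\nn\chi|)|\nn h|\big).
\end{split}
\end{equation}

(b) Take $h=|\xi|^2$. Let $Z:=A\nn\phi$ and $Y:=(Z\cdot\nn)Z-Z\dv Z$, so that $\dv Y=\tr((\nn Z)^2)-(\dv Z)^2$. By \eqref{A2},
\begin{gather*}
\dv Z=\tr S+O(|\xi|),\qquad A^{1/2}\nn h=2S\xi+O(|\xi|^2),\\
Y=A^{1/2}\big(S\xi-(\tr S)\xi\big)+O(|\xi|^2),\qquad\dv Y=|S|^2-(\tr S)^2+O(|S||\xi|+|\xi|^2).
\end{gather*}
Denote by ${\rm Err}$ any quantity satisfying
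$$|{\rm Err}|\le C\int M\big\{(1+|\nn\chi|+|\nn\psi|)|S||\xi|+\mathcal R|\xi|^2\big\}.$$
From \eqref{H}, from \eqref{DU}, and from $\int\dv(\e^\Theta GY)=0$, we obtain in turn
\begin{align*}
\int\e^\Theta h\,\pp_sm(\rho)&\ge-\int\e^\Theta a\big(\rho^2m''|\eta|^2|\xi|^2+2\rho m'\<S\xi,\eta\>\big)+{\rm Err},\\
\int M\pp_sh&=\int M\<(\pp_sA)\nn\phi,\nn\phi\>+2\int\dv(MZ)\big(a\dv Z+\<\hat b,\nn\phi\>\big)\\
&=2\int\e^\Theta a\big(m(\tr S)^2+\rho m'(\tr S)\<\xi,\eta\>\big)+{\rm Err},\\
0&=2\int\e^\Theta\Big(G\big(|S|^2-(\tr S)^2\big)+\rho G'\<S\xi-(\tr S)\xi,\eta\>\Big)+{\rm Err}.
\end{align*}
Adding the three relations yields
$$\frac\d{\d s}\int M|\xi|^2\ge\int\e^\Theta Q_{m,G}+\int M|\xi|^2\pp_s\Theta+{\rm Err}.$$
Now \eqref{E1} follows from Lemma \ref{L1} and Young's inequality.

If $m\equiv1$, take $G\equiv1/K$. Then $\rho$ and $\eta$ never appear, step (a) is not needed, and $Q_{m,G}$ becomes $\frac2K|S|^2+2(a-\frac1K)(\tr S)^2\ge\frac2K|S|^2$.
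\end{proof}

We shall mostly use \eqref{E1} with $\vv>0$ and
\begin{equation}\label{PS}
\chi_s:=\vv\log\Psi_s,\qquad\Psi_s:=g_{(t+s)/(4k)}*\rho_0,\qquad s\in[0,t].
\end{equation}
The matrix $\nn^2\log(g_r*\rho_0)+\frac1{2r}I$ is a positive multiple of a covariance matrix. Also $4k\,\pp_s\log\Psi=\Delta\log\Psi+|\nn\log\Psi|^2$. Therefore
\begin{equation}\label{LY}
\nn^2\chi\ge-\frac{2k}tI,\qquad\pp_s\chi\ge\frac{|\nn\chi|^2}{4k\vv}-\frac d{2t}.
\end{equation}
If $4kC_0\vv\le1$, then $\pp_s\chi$ absorbs the term $C_0|\nn\chi|^2$ in \eqref{E1}, up to $d/(2t)$. Half of $c_0\vv|\eta|^2$ absorbs $C_0|\eta|(1+|\nn\psi|)$ by Young's inequality. So, with constants that now depend on $\vv$,
\begin{equation}\label{E1'}
\frac\d{\d s}\int M|\xi|^2\ge\int M\Big\{c\big(|S|^2+|\eta|^2|\xi|^2\big)+\Big(\pp_s\psi-C|\nn\psi|^2-\frac Ct\Big)|\xi|^2\Big\}.
\end{equation}
Finally, put $\delta:=1/(4k^2)$. Since $g_r\le(r'/r)^{d/2}g_{r'}$ for $r\le r'$, \eqref{AR} implies
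\begin{equation}\label{CO}
\Psi_t\le C\rho_t,\qquad\rho_s\le C(t/s)^{d/2}\,\Psi_s\quad\text{for }0<s\le\delta t .
\end{equation}

\begin{lem}\label{L3}
Let $E(s):=\int\rho_s|\nn\phi_s|^2$. Then $E(0)\le CE(s)$ for all $s\in[0,t]$.
\end{lem}

\begin{proof}
The estimates above use only the decay of $\phi$, so any time in $(0,t]$ may serve as the terminal time. It thus suffices to prove $E(0)\le CE(t)$. Let $D(s):=\int\rho_s|\eta_s|^2|\nn\phi_s|^2$.

Fix $\vv=\min\{\frac12,\frac1{4kC_0}\}$ and integrate \eqref{E1'} with $\psi=0$. By \eqref{CO},
$$\sup_{s\le t}\int M_s|\xi_s|^2+\int_0^t\!\int M|\eta|^2|\xi|^2\,\d s\le C\int M_t|\xi_t|^2\le CE(t),$$
and $M_s\ge c(s/t)^{d/2}\rho_s$ for $s\le\delta t$. Using the terminal times $t$ and $s/\delta$ respectively, we get
\begin{equation}\label{CR}
E(s)\le C(t/s)^{d/2}E(t),\qquad\int_{s/2}^sD(r)\,\d r\le CE(s/\delta),\qquad0<s\le\delta t .
\end{equation}

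To reach time $0$, apply \eqref{E1} with $\vv=0$ and $\chi=\psi=0$. Then $\tilde E:=\int m(\rho)|\xi|^2$ is comparable with $E$, and
$$\tilde E'\ge-C\big(E+\sqrt{ED}\,\big).$$
Let $s_1\le\delta^2t$ and $\bar E:=\sup_{[0,s_1/\delta]}E<\infty$. By \eqref{CR}, the integral of $\sqrt{ED}$ over $[2^{-j-1}s_1,2^{-j}s_1]$ is at most $C2^{-j/2}\sqrt{s_1}\,\bar E$. Summing over $j\ge0$ gives
$$E(s)\le CE(s_1)+C\sqrt{s_1}\,\bar E,\qquad s\in[0,s_1].$$
Take $s_1=\delta_1t$, where $\delta_1\le\delta^2$ is a constant so small that the last coefficient is at most $\frac12$. On $[s_1,s_1/\delta]$ we have $E\le CE(t)$ by \eqref{CR}. Hence $\bar E\le CE(t)+\frac12\bar E$, which proves the lemma.
\end{proof}

It is convenient to solve \eqref{FP} for initial measures of any finite mass. A \emph{solution starting from} $\mu$ is a weakly continuous path $(\mu_t)_{t\in[0,T]}$ of finite measures with $\mu_0=\mu$ and $\mu_t=\rho_t\,\d x$ for $t>0$, such that $\rho$ is bounded on each $[s,T]\times\R^d$, $s>0$, and
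\begin{equation}\label{WF}
\mu_t(f)=\mu(f)+\int_0^t\!\int\big\{\beta(\rho)\dv(A\nn f)+\<F(\rho),\nn f\>\big\}\,\d s,\qquad f\in C_0^\infty(\R^d).
\end{equation}
Let $\rho^n[\mu]$ be the regular solution with the $n$-th coefficients and initial value $n^{-1}+g_{1/n}*\mu$.

\begin{lem}\label{L4}
Every finite measure $\mu$ generates a unique solution $\rho[\mu]$. It conserves mass and satisfies \eqref{AR} with $\mu$ in place of $\rho_0$. Moreover, $\rho^n[\mu]\to\rho[\mu]$ locally uniformly on $(0,T]\times\R^d$.
\end{lem}

\begin{proof}
By (F1) and (F2), every subsequence of $\rho^n[\mu]$ has a further subsequence converging locally uniformly on $(0,T]\times\R^d$. The limit satisfies \eqref{AR}. By \eqref{AR}, the integrals of $\rho_t^n[\mu]$ over a fixed ball are bounded uniformly in $n$ and $t$, so the limit also satisfies \eqref{WF}. Cut-off functions in \eqref{WF} give conservation of mass, and hence weak continuity. It remains to prove uniqueness.

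Let $u,v$ be two solutions and $w:=u-v$. Write $\beta(u)-\beta(v)=aw$ and $F(u)-F(v)=\hat bw$, with $a\in[K^{-1},K]$ and $|\hat b|\le C$. Let $a_n,\hat b_n$ be mollifications, and let $\phi^n$ solve \eqref{DU} with coefficients $(a_n,A_n,\hat b_n)$. By Lemma \ref{L2} with $m\equiv1$ and $\psi=0$, both $\nn\phi^n$ and $\nn^2\phi^n$ are bounded in $L^2([0,t]\times\R^d)$. For $s>0$ we have $w\in L^2([s,t]\times\R^d)$. By the Cauchy-Schwarz inequality and dominated convergence,
\begin{align*}
\int w_tf-\int w_s\phi_s^n=\int_s^t\!\int w\big\{&a\dv(A\nn\phi^n)-a_n\dv(A_n\nn\phi^n)\\
&+\<\hat b-\hat b_n,\nn\phi^n\>\big\}\,\d r\longrightarrow0
\end{align*}
as $n\to\infty$. By (F3), the family $\{\phi_s^n:n\ge1,\ s\le t/2\}$ is uniformly bounded and equicontinuous. Since $u_s$ and $v_s$ converge weakly to $\mu$, it follows that $\sup_n|\int w_s\phi_s^n|\to0$ as $s\to0$. Hence $w_t=0$.
\end{proof}

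\begin{proof}[Proof of Theorem \ref{T1}]
(1) The superposition principle \cite{T,BR1} gives a weak solution of \eqref{E0} with marginal densities $\rho[\mu]$. Conversely, by It\^o's formula and Lemma \ref{L4}, every admissible solution has these marginals. On $[s,T]$, $s>0$, it therefore solves a linear martingale problem with bounded drift and a continuous, bounded, uniformly elliptic diffusion matrix. This problem is well-posed \cite[Chapter 7]{SV}, so the law of $X_{[s,T]}$ is uniquely determined. Let $s\downarrow0$.

(2) Let $\pi(\d y_0,\d y_1)$ be a finite measure with marginals $\nu$ and $\mu$, such that
$$\cost(\pi):=\int|y_1-y_0|^2\d\pi<\infty .$$
For $\theta\in[0,1]$, let $\mu^\theta$ be the image of $\pi$ under $y_\theta:=(1-\theta)y_0+\theta y_1$, and put $\rho^{n,\theta}:=\rho^n[\mu^\theta]$. Then $\pp_\theta\rho_0^{n,\theta}=-\dv J$, where
$$J:=\int(y_1-y_0)\,g_{1/n}(\cdot-y_\theta)\,\d\pi,\qquad\int\frac{|J|^2}{\rho_0^{n,\theta}}\le\cost(\pi).$$
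Let $\phi$ solve \eqref{DU} along $\rho^{n,\theta}$. By \eqref{LIN},
\begin{equation}\label{KEY}
\Big|\int f\,\pp_\theta\rho_t^{n,\theta}\Big|^2=\Big|\int\<J,\nn\phi_0\>\Big|^2\le\cost(\pi)\int\rho_0^{n,\theta}|\nn\phi_0|^2 .
\end{equation}
By Lemma \ref{L3}, this is at most $C\cost(\pi)\int\rho_t^{n,\theta}|\nn f|^2$. Integrate in $\theta$ and let $n\to\infty$. We find that $\theta\mapsto\rho_t[\mu^\theta]$ is weakly continuous, and that for all $f\in C_0^\infty((0,1)\times\R^d)$,
$$\Big|\int_0^1\!\int\rho_t[\mu^\theta]\,\pp_\theta f\,\d\theta\Big|^2\le C\cost(\pi)\int_0^1\!\int\rho_t[\mu^\theta]\,|\nn f|^2\,\d\theta .$$
By the Riesz representation theorem, this curve solves the continuity equation with a velocity field whose squared $L^2(\rho_t[\mu^\theta]\,\d x\,\d\theta)$-norm is at most $C\cost(\pi)$. By \cite[Theorem 8.2.1]{AGS}, it is the family of marginals of a measure on integral curves of this field. The endpoints of these curves give a coupling of $\rho_t[\nu]$ and $\rho_t[\mu]$ with cost at most $C\cost(\pi)$.
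\end{proof}

\section{Estimate on the relative entropy}

\begin{thm}\label{T2}
Assume {\bf(A)}. There is a constant $C$ such that
\begin{equation}\label{ENT}
\Ent(P_t^*\mu|P_t^*\nu)\le\frac Ct\,\W_2(\mu,\nu)^2,\qquad t\in(0,T],\ \mu,\nu\in\PP .
\end{equation}
Consequently, for every bounded measurable $f$,
\begin{equation}\label{GR}
|P_tf(\mu)-P_tf(\nu)|^2\le\frac{2C}t\,\W_2(\mu,\nu)^2\big(P_tf^2(\mu)+P_tf^2(\nu)\big).
\end{equation}
\end{thm}

We split a coupling of the initial laws according to whether the displacement exceeds $\sqrt t$, and treat the two parts separately. Fix
$$\vv:=\min\{\vv_0,\kappa_0/k\},\qquad p:=1+\vv,$$
with $\vv_0\le\frac12$ from Theorem \ref{T5} and $\kappa_0$ from \eqref{GM}. For $u\ge0$ and $v>0$ let
$$\Phi_1(u,v):=u\log\frac uv-u+v,\qquad\Phi_p(u,v):=u^pv^{1-p}-pu+(p-1)v,$$
and let $\Phi_1(0,0)=\Phi_p(0,0):=0$. Both functions are nonnegative, jointly convex and homogeneous of degree one, hence subadditive. We also have
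\begin{gather}
\vv\,\Phi_1(u,v)\le\Phi_p(u,v)\le C\big(u^{p/2}-v^{p/2}\big)^2v^{-\vv},\label{P1}\\
\Phi_j(u,v)\le C\big(\Phi_j(u,v+\gamma)+\gamma\big),\qquad0\le\gamma\le v,\ j\in\{1,p\}.\label{P2}
\end{gather}
The first inequality in \eqref{P1} follows from $x^\vv-1\ge\vv\log x$. The other two hold because $\Phi_j(u,v)$ is comparable with $(u-v)^2/v$ when $u\le4v$, and with $u\log(u/v)$ (for $j=1$) or $u^pv^{-\vv}$ (for $j=p$) when $u\ge2v$.

\begin{lem}\label{L5}
Let $\pi$ be a finite measure with marginals $\nu$ and $\mu$, concentrated on $\{|y_1-y_0|\le\sqrt t\}$. Then
$$\int\Phi_p\big(\rho_t[\mu],\rho_t[\nu]\big)\le\frac Ct\cost(\pi).$$
\end{lem}

\begin{proof}
We use the interpolation $\rho^{n,\theta}$ from the proof of Theorem \ref{T1}(2). For $|y-y'|\le\sqrt t$ we have $g_{t/(2k)}(\cdot-y')\le Cg_{t/k}(\cdot-y)$. Together with \eqref{AR}, this gives
$$g_{t/(2k)}*\rho_0^{n,\theta}\le Cg_{t/k}*\rho_0^{n,0}\le C\rho_t^{n,0}.$$
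So \eqref{KEY} and \eqref{S1} imply
$$\Big|\int f\,\pp_\theta\rho_t^{n,\theta}\Big|^2\le\frac Ct\cost(\pi)\int(\rho_t^{n,\theta})^{1-\vv}(\rho_t^{n,0})^\vv f^2,\qquad f\in C_0^\infty(\R^d).$$
By duality,
$$\int\big|\pp_\theta(\rho_t^{n,\theta})^{p/2}\big|^2(\rho_t^{n,0})^{-\vv}\le\frac Ct\cost(\pi).$$
Integrate over $\theta\in[0,1]$ and apply the Cauchy-Schwarz inequality and \eqref{P1}. Then let $n\to\infty$, using Lemma \ref{L4} and Fatou's lemma.
\end{proof}

\begin{lem}\label{L6}
Let $\mu'$ be a finite measure, and let $\pi''$ be a finite measure with marginals $\nu''$ and $\mu''$. Put
$$u'':=\rho_t[\mu'+\mu'']-\rho_t[\mu'],\qquad\Gamma:=k^{-1}g_{t/k}*\nu''.$$
Then $u''\ge0$, and
$$\int\Phi_1(u'',\Gamma)\le C\int\Big(1+\frac{|y_1-y_0|^2}t\Big)\d\pi'',\qquad\int\Phi_p(u'',\Gamma)\le C\int\e^{2k|y_1-y_0|^2/t}\,\d\pi''.$$
\end{lem}

\begin{proof}
Let $q$ be the kernel of \eqref{DU} along any regular solution, and let $\Gamma_{y_0}:=k^{-1}g_{t/k}(\cdot-y_0)$. By H\"older's inequality, $\vv k\le\kappa_0$, \eqref{GM} and \eqref{S2},
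$$\int q(y,x)^p\,\e^{\frac{\vv k|x-y|^2}{2t}}\d x\le\Big(\int q(y,x)^2\d x\Big)^\vv\Big(\int q(y,x)\,\e^{\frac{\kappa_0|x-y|^2}t}\d x\Big)^{1-\vv}\le Ct^{-\frac{d\vv}2}.$$
Since $|x-y_0|^2\le2|x-y|^2+2|y-y_0|^2$, it follows that
$$\int q(y,\cdot)^p\,\Gamma_{y_0}^{-\vv}\le C\e^{k|y-y_0|^2/t}.$$
By Jensen's inequality, $\vv\int q(y,\cdot)\log(q(y,\cdot)/\Gamma_{y_0})$ is at most the logarithm of the left side. Therefore
\begin{equation}\label{ONE}
\int\Phi_1\big(q(y,\cdot),\Gamma_{y_0}\big)\le C\Big(1+\frac{|y-y_0|^2}t\Big),\qquad\int\Phi_p\big(q(y,\cdot),\Gamma_{y_0}\big)\le C\e^{k|y-y_0|^2/t}.
\end{equation}

Now apply \eqref{LIN} to the family $\rho^n[\mu'+\theta\mu'']$, with kernels $q^{n,\theta}$. With the measure $\Pi_n:=g_{1/n}(y-y_1)\,\d y\,\pi''(\d y_0,\d y_1)\,\d\theta$, where $\theta\in[0,1]$, we obtain
$$\rho_t^n[\mu'+\mu'']-\rho_t^n[\mu']=\int q^{n,\theta}(y,\cdot)\,\d\Pi_n\ge0,\qquad\Gamma=\int\Gamma_{y_0}\,\d\Pi_n .$$
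By convexity and homogeneity, the integral of $\Phi_j$ evaluated at this pair is bounded by the $\Pi_n$-integral of the corresponding bound in \eqref{ONE}. We conclude by using $|y-y_0|^2\le2|y-y_1|^2+2|y_1-y_0|^2$, letting $n\to\infty$, and applying Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\pi$ be a coupling of $\nu$ and $\mu$. Let $\pi'$ be its restriction to $\{|y_1-y_0|\le\sqrt t\}$, and $\pi'':=\pi-\pi'$. Denote their marginals by $\nu',\mu'$ and $\nu'',\mu''$. Write
$$u:=\rho_t[\mu]=u'+u'',\qquad v:=\rho_t[\nu]=v'+v'',\qquad u':=\rho_t[\mu'],\quad v':=\rho_t[\nu'].$$
By Lemma \ref{L6}, $u''$ and $v''$ are nonnegative. By \eqref{AR}, $\Gamma\le v$. For $j\in\{1,p\}$, \eqref{P2} and subadditivity give
$$\Phi_j(u,v)\le C\big(\Phi_j(u,v+\Gamma)+\Gamma\big)\le C\big(\Phi_j(u',v')+\Phi_j(u'',\Gamma)+v''+\Gamma\big),$$
since $\Phi_j(0,v'')\le v''$. Both $\int v''$ and $\int\Gamma$ are at most the mass of $\pi''$. Hence \eqref{P1} and Lemmas \ref{L5} and \ref{L6} yield
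\begin{align}
\int\Phi_1(u,v)&\le\frac Ct\cost(\pi')+C\int\Big(1+\frac{|y_1-y_0|^2}t\Big)\d\pi''\le\frac Ct\cost(\pi),\label{R1}\\
\int\Phi_p(u,v)&\le\frac Ct\cost(\pi')+C\int\e^{2k|y_1-y_0|^2/t}\,\d\pi''.\label{R2}
\end{align}
As $\int\Phi_1(u,v)=\Ent(P_t^*\mu|P_t^*\nu)$, \eqref{R1} proves \eqref{ENT}. Finally, \eqref{GR} follows from $(\sqrt u-\sqrt v)^2\le\Phi_1(u,v)$ and the Cauchy-Schwarz inequality.
\end{proof}

\section{Estimate on the Renyi entropy}

\begin{thm}\label{T3}
Assume {\bf(A)}. There are constants $\alpha,C>0$ such that
$$\Ent_\alpha(P_t^*\mu|P_t^*\nu)\le\frac1\alpha\,\W_{C/t,\e}(\mu,\nu),\qquad t\in(0,T],\ \mu,\nu\in\PP .$$
In particular, the following Harnack inequality holds for measurable $f\ge0$ and $x,y\in\R^d$:
$$\big(P_tf(\delta_x)\big)^{1+1/\alpha}\le P_tf^{1+1/\alpha}(\delta_y)\,\exp\Big[\frac{C|x-y|^2}{\alpha t}\Big].$$
\end{thm}

\begin{proof}
Take $\alpha=\vv$, and let $z:=|y_1-y_0|^2/t$. We have $z\le\e^{2kz}-1$ for all $z\ge0$, and $\e^{2kz}\le2(\e^{2kz}-1)$ for $z\ge1$. So \eqref{R2} gives, for some constant $C_1\ge1$,
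\begin{equation}\label{R3}
\int\Phi_p(u,v)\le C_1\int(\e^{2kz}-1)\,\d\pi\le\int(\e^{2kC_1z}-1)\,\d\pi .
\end{equation}
For probability densities, the left side equals $\int(u/v)^\alpha u-1$. This proves the first assertion. The second follows by H\"older's inequality.
\end{proof}

For the pure nonlinear diffusion equation, the three estimates are uniform in time.

\begin{cor}
Assume {\bf(A)} with $b=0$ and $\sigma$ constant. Then Theorems \ref{T1}$(2)$, \ref{T2} and \ref{T3} hold for all $t>0$, with constants depending only on $d,K,\omega$.
\end{cor}

\begin{proof}
The proofs of Theorem \ref{T1}(2), \eqref{R1} and \eqref{R3} apply to measures $\pi$ of any finite mass, with the same constants. If $\rho$ solves \eqref{FP}, then so does $(s,x)\mapsto\rho_{ts}(\sqrt t\,x)$. The three estimates are invariant under this scaling, so it suffices to apply them with $T=t=1$.
\end{proof}

\section{Exponential ergodicity}

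The following application needs no gradient structure, and no smallness of the density dependence. For an approach through functional inequalities, see \cite{HRoW}.

\begin{thm}\label{T4}
Assume {\bf(A)} with $b$ and $\sigma$ independent of $t$. Suppose that for some $c_*,R_*>0$,
\begin{equation}\label{DI}
\<rb(x,r)-r'b(x,r'),x\>\le-c_*(r-r')|x|,\qquad r\ge r'\ge0,\ |x|\ge R_* .
\end{equation}
Then there are constants $\kappa_1,\lambda,C>0$, depending only on $d,K,\omega,c_*,R_*$, with the following property. For $V(x):=\exp[\kappa_1\sqrt{1+|x|^2}]$, the semigroup $P_t^*$ has a unique invariant probability measure $\bar\mu$ with $\bar\mu(V)<\infty$, and
$$\W_2(P_t^*\mu,\bar\mu)^2+\Ent(P_t^*\mu|\bar\mu)\le C\e^{-\lambda t}\mu(V),\qquad t\ge1,\ \mu\in\PP .$$
\end{thm}

\begin{proof}
By uniqueness, $P_t^*$ is defined for all $t\ge0$ and is a semigroup. Take $T=t=1$ in \eqref{DU}. The spatial operator there is
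$$L=a\tr(A_n\nn^2)+\<\pp_r\mathbf b_n(\rho),\nn\>.$$
By \eqref{DI}, $\<\pp_r\mathbf b_n,x\>\le-c_*|x|/2$ for large $|x|$, uniformly in $n$ and $r$. So $LV\le-cV+C$ if $\kappa_1$ is small, and hence
$$\int q(y,x)V(x)\,\d x\le\e^{-c}V(y)+C .$$
By (F3), for each $R$ the measures $q(y,\cdot)$, $|y|\le R$, dominate $c_R$ times a common probability measure.

These are the drift and minorization conditions of Harris' theorem, with constants independent of $n$ and $\rho$. By \cite[Theorem 1.3]{HM}, there are $\kappa_2>0$ and $\gamma<1$, depending only on those constants, such that $q$ contracts the norm
$$\|\zeta\|_*:=\int(1+\kappa_2V)\,\d|\zeta|$$
by the factor $\gamma$ on signed measures $\zeta$ of total mass zero. Apply \eqref{LIN} to $\rho^n[\nu+\theta(\mu-\nu)]$ and let $n\to\infty$. Since $g_{1/n}*V\le(1+o(1))V$, Fatou's lemma gives
$$\|P_1^*\mu-P_1^*\nu\|_*\le\gamma\|\mu-\nu\|_*,\qquad\mu,\nu\in\PP_V:=\{\mu\in\PP:\mu(V)<\infty\}.$$

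By \eqref{AR}, $(P_s^*\mu)(V)\le C\mu(V)$ for $s\le1$. So $P_1^*$ has a unique fixed point $\bar\mu$ in the complete space $\PP_V$. Each $P_s^*\bar\mu$ is also a fixed point, so $\bar\mu$ is invariant, and
$$\|P_t^*\mu-\bar\mu\|_*\le C\e^{-\lambda t}\mu(V),\qquad t\ge0 .$$
Finally, $\W_2(\mu,\nu)^2\le2\int|x|^2\,\d|\mu-\nu|\le C\|\mu-\nu\|_*$. Theorem \ref{T2} gives $\Ent(P_t^*\mu|\bar\mu)\le C\,\W_2(P_{t-1}^*\mu,\bar\mu)^2$, which completes the proof.
\end{proof}

\section{Smoothing estimate for the linearized equation}

Throughout this section $\rho$ is a regular solution, $t\in(0,T]$, $a=\beta'(\rho)$, and $\phi$ and $q$ are associated with \eqref{DU}.

\begin{thm}\label{T5}
Assume {\bf(A)}. There is a constant $\vv_0\in(0,\frac12]$ such that for every $\vv\in(0,\vv_0]$,
\begin{equation}\label{S1}
\int\rho_0|\nn\phi_0|^2\le\frac Ct\int\rho_t^{1-\vv}\big(g_{t/(2k)}*\rho_0\big)^\vv f^2,\qquad f\in C_0^\infty(\R^d),
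\end{equation}
where $C$ may depend on $\vv$. Moreover,
\begin{equation}\label{S2}
\int q(y,x)^2\,\d x\le Ct^{-d/2},\qquad y\in\R^d .
\end{equation}
\end{thm}

The first lemma is the Dini property mentioned in the introduction. Its constant does not depend on the size of $\rho$.

\begin{lem}\label{L7}
For every $N\ge1$ there is a constant $C_N$ such that
$$\int_0^t\Big(\osc_{B(z,N\sqrt{t-s})}a_s\Big)\frac{\d s}{t-s}\le C_N,\qquad z\in\R^d .$$
\end{lem}

\begin{proof}
For $j\ge0$ put $r_j:=2^{-j}\sqrt t$ and
$$n_j:=\inf_{[t-r_j^2,\,t]\times B(z,Nr_j)}\rho,\qquad U_j:=[t-r_{j+1}^2,\,t-r_{j+2}^2]\times B(z,Nr_{j+1}).$$
The sequence $n_j$ is non-decreasing. Apply (F2) with $r=r_j$, $v=\rho-n_j$ and $h=n_j\tilde b$. For a constant $C\ge1$ depending also on $N$, we obtain
$$n_j\le\rho\le n_j+C(n_{j+3}-n_j)+Cr_jn_j\qquad\text{on }U_j .$$
Since $|\beta''|\le\omega$ and $\omega$ is non-increasing,
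$$\osc_{U_j}a\le C\int_{n_j}^{n_{j+3}}\omega(r)\,\d r+Cr_jn_j\,\omega(n_j).$$
The integrals telescope, and $n_j\omega(n_j)\le\|\omega\|_{L^1}$. Therefore
$$\sum_{j\ge0}\osc_{U_j}a\le C\big(3+2\sqrt T\big)\|\omega\|_{L^1}.$$
The part of the integral in the lemma over $[t-r_{j+1}^2,t-r_{j+2}^2]$ is at most $(\log4)\osc_{U_j}a$. The remaining part, over $[0,3t/4]$, is at most $K\log4$.
\end{proof}

From now on, write
$$\tau:=t-s,\qquad\Omega_s(x):=\osc_{B(x,\sqrt\tau)}a_s\le K .$$

\begin{lem}\label{L8}
For every $C_1>0$ there are a constant $C_2$ and a function $\psi:[0,t)\times\R^d\to[0,C_2]$, Lipschitz on $[0,t']\times\R^d$ for each $t'<t$, such that
$$\pp_s\psi\ge C_1\Big(|\nn\psi|^2+\frac{\Omega^2}\tau\Big)\quad\text{a.e.}$$
The constant $C_2$ depends only on $C_1,d,K,\omega,T$.
\end{lem}

\begin{proof}
Let $N:=1+4C_1K$. For $z\in\R^d$ define the $C^1$ function
$$\psi^z_s(x):=\frac{|x-z|^2}{8C_1\tau}+C_1K\int_0^s\Big(\osc_{B(z,N\sqrt{t-r})}a_r\Big)\frac{\d r}{t-r}.$$
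Then
$$\pp_s\psi^z-C_1|\nn\psi^z|^2=\frac{|x-z|^2}{16C_1\tau^2}+\frac{C_1K}\tau\osc_{B(z,N\sqrt\tau)}a_s .$$
If $|x-z|\le(N-1)\sqrt\tau$, the second term is at least $C_1K\Omega/\tau$. Otherwise the first term is at least $C_1K^2/\tau$. So each $\psi^z$ satisfies the required differential inequality everywhere.

Put $\psi:=\inf_z\psi^z$. By Lemma \ref{L7},
$$0\le\psi_s(x)\le\psi_s^x(x)\le C_1KC_N=:C_2 .$$
As $\psi_s^z(x)$ is continuous in $z$, the infimum is attained, at a point with $|x-z|^2\le8C_1C_2\tau$. This gives the Lipschitz property. At any point of differentiability, $\psi$ has the same first derivatives as a minimizing $\psi^z$, which touches it from above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
(a) In the setting of Lemma \ref{L2}, we first estimate $\int M\phi^2$. Recall that $\Theta=\chi+\psi$ and $Z=A\nn\phi$. Apply \eqref{H} with $h=\phi^2$ and use \eqref{DU}. Since $\dv(m(\rho)Z)=m\dv Z+\rho m'\<\eta,\xi\>$, we get
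\begin{align*}
\frac\d{\d s}\int M\phi^2\ge{}&-2\int\e^\Theta a\,\phi\dv(m(\rho)Z)+\int M\big(c\vv|\eta|^2+\pp_s\Theta-C\mathcal R\big)\phi^2\\
&-C\int M(1+|\nn\chi|)|\phi||\xi| .
\end{align*}
Let $\bar a_s$ be the mollification of $a_s$ in $x$, with a kernel supported in $B(0,\sqrt\tau)$. Then
$$K^{-1}\le\bar a\le K,\qquad|a-\bar a|\le\Omega,\qquad|\nn\bar a|\le C\Omega/\sqrt\tau .$$
Split $a=\bar a+(a-\bar a)$ in the first integral. For the two parts we have
\begin{gather*}
-2\int\e^\Theta\bar a\,\phi\dv(m(\rho)Z)=2\int M\big(\bar a|\xi|^2+\phi\<\nn\bar a+\bar a\nn\Theta,Z\>\big),\\
\big|\e^\Theta(a-\bar a)\phi\dv(m(\rho)Z)\big|\le CM\Omega|\phi|\big(|S|+|\xi|+|\eta||\xi|\big).
\end{gather*}
By Young's inequality, there are constants $c_3,C_3>0$, independent of $\vv$, such that
\begin{align*}
\frac\d{\d s}\int M\phi^2\ge\int M\Big\{&c_3|\xi|^2+\Big(c_3\vv|\eta|^2+\pp_s\Theta-C_3\mathcal R-C_3\frac{\Omega^2}\tau\Big)\phi^2\\
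&-C_3\Omega|\phi|\big(|S|+|\xi|+|\eta||\xi|\big)\Big\}.
\end{align*}
Put $\vv_0:=\min\{\frac12,\frac1{4kC_0},\frac1{4kC_3}\}$. Take $\vv\in(0,\vv_0]$ and $\chi$ as in \eqref{PS}. Using \eqref{LY} as in the derivation of \eqref{E1'}, we obtain
\begin{equation}\label{E2}
\begin{split}
\frac\d{\d s}\int M\phi^2\ge\int M\Big\{&c_3|\xi|^2+\Big(\pp_s\psi-C|\nn\psi|^2-\frac Ct-C\frac{\Omega^2}\tau\Big)\phi^2\\
&-C\Omega|\phi|\big(|S|+|\xi|+|\eta||\xi|\big)\Big\}.
\end{split}
\end{equation}
The same computation shows that \eqref{E1'} and \eqref{E2} also hold for $M=\e^\psi$, with $\eta$ replaced by $0$.

(b) For either choice of $M$, let
$$\mathcal E(s):=\int M\big(\phi^2+c_3\tau|\xi|^2\big).$$
The term $c_3|\xi|^2$ in \eqref{E2} cancels the term arising from the derivative of $\tau$. By \eqref{E1'}, $\mathcal E'$ contains the dissipation $cc_3\tau\int M(|S|^2+|\eta|^2|\xi|^2)$. It controls the last term of \eqref{E2}, because
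$$C\Omega|\phi|\big(|S|+|\xi|+|\eta||\xi|\big)\le cc_3\tau\big(|S|^2+|\xi|^2+|\eta|^2|\xi|^2\big)+C'\frac{\Omega^2}\tau\phi^2 .$$
Since $1\le T/t$, there is a constant $C_1$, independent of $\psi$, such that
$$\mathcal E'(s)\ge\int M\Big(\pp_s\psi-C_1|\nn\psi|^2-C_1\frac{\Omega^2}\tau-\frac{C_1}t\Big)\big(\phi^2+c_3\tau|\xi|^2\big).$$
Take $\psi$ from Lemma \ref{L8}. Then $\mathcal E'\ge-C_1\mathcal E/t$, so $\mathcal E(s)\le\e^{C_1}\limsup_{s'\uparrow t}\mathcal E(s')$. As $0\le\psi\le C_2$, the two choices of $M$ give, for all $s\in[0,t)$,
\begin{gather}
(t-s)\int\rho_s^{1-\vv}\Psi_s^\vv|\nn\phi_s|^2\le C\int\rho_t^{1-\vv}\Psi_t^\vv f^2,\label{G1}\\
\int\phi_s^2\le C\int f^2 .\label{G2}
\end{gather}

(c) By Lemma \ref{L3}, \eqref{CO}, and \eqref{G1} with $s=\delta t$,
$$\int\rho_0|\nn\phi_0|^2\le C\int\rho_{\delta t}|\nn\phi_{\delta t}|^2\le C\int\rho_{\delta t}^{1-\vv}\Psi_{\delta t}^\vv|\nn\phi_{\delta t}|^2\le\frac Ct\int\rho_t^{1-\vv}\Psi_t^\vv f^2 .$$
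Since $\Psi_t=g_{t/(2k)}*\rho_0$, this is \eqref{S1}. Finally, (F3) and \eqref{G2} give
$$\Big|\int q(y,x)f(x)\,\d x\Big|^2=\phi_0(y)^2\le Ct^{-d/2}\int f^2,\qquad f\in C_0^\infty(\R^d),$$
which implies \eqref{S2} by duality.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{A} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.
\bibitem{AS} D. G. Aronson, J. Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. 25 (1967), 81--122.
\bibitem{BLR} V. Barbu, Y. Li, M. R\"ockner, \emph{Uniqueness for nonlinear Fokker-Planck equations with general diffusion terms and their associated nonlinear Markov processes}, arXiv:2607.15903.
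\bibitem{BR1} V. Barbu, M. R\"ockner, \emph{From nonlinear Fokker-Planck equations to solutions of distribution dependent SDE}, Ann. Probab. 48 (2020), 1902--1920.
\bibitem{BR2} V. Barbu, M. R\"ockner, \emph{Solutions for nonlinear Fokker-Planck equations with measures as initial data and McKean-Vlasov equations}, J. Funct. Anal. 280 (2021), 108926.
\bibitem{BC} F. Bolley, J. A. Carrillo, \emph{Nonlinear diffusion: geodesic convexity is equivalent to Wasserstein contraction}, Comm. Partial Differential Equations 39 (2014), 1860--1869.
\bibitem{CLSS} J. A. Carrillo, S. Lisini, G. Savar\'e, D. Slep\v cev, \emph{Nonlinear mobility continuity equations and generalized displacement convexity}, J. Funct. Anal. 258 (2010), 1273--1309.
\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson, T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985), 217--246.
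\bibitem{D} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.
\bibitem{F} R. Fefferman, \emph{A criterion for the absolute continuity of the harmonic measure associated with an elliptic operator}, J. Amer. Math. Soc. 2 (1989), 127--135.
\bibitem{HM} M. Hairer, J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.
\bibitem{HRW1} X. Huang, P. Ren, F.-Y. Wang, \emph{Entropy-cost inequalities for McKean-Vlasov SDEs with singular interactions}, arXiv:2505.19787.
\bibitem{HRW2} X. Huang, P. Ren, F.-Y. Wang, \emph{McKean-Vlasov SDEs with local distributional interactions: well-posedness and entropy-cost estimates}, arXiv:2602.10841.
\bibitem{HRoW} X. Huang, M. R\"ockner, F.-Y. Wang, \emph{Existence and ergodicity for nonlinear Fokker-Planck equations for probability density functions}, arXiv:2610.01245.
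\bibitem{KS} N. V. Krylov, M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. 16 (1981), 151--164.
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{L} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{M} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.
\bibitem{O} F. Otto, \emph{The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations 26 (2001), 101--174.
\bibitem{OW} F. Otto, M. Westdickenberg, \emph{Eulerian calculus for the contraction in the Wasserstein distance}, SIAM J. Math. Anal. 37 (2005), 1227--1255.
\bibitem{P} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.
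\bibitem{RW} P. Ren, F.-Y. Wang, \emph{Bi-coupling method and applications}, arXiv:2302.13500.
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{T} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. 21 (2016), no. 22.
\bibitem{WWY} F.-Y. Wang, Q. Wen, F.-F. Yang, \emph{Regularity estimates for singular density dependent SDEs}, arXiv:2602.05634.
\end{thebibliography}
\end{document}
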